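# One-ended Borel spanning trees by deleting edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowen, Poulin and Zomback proved that a locally finite one-ended Borel graph has a Borel one-ended spanning tree on a comeagre set. They obtained such a tree almost everywhere for free actions of amenable groups, and everywhere for free actions of groups of polynomial growth. We give a short proof of all three statements. We delete edges inside disjoint finite sets until any two vertices of a component are joined by a path of bridges. The proof uses no toasts, no Radon–Nikodym cocycle and no earlier theorem on one-ended trees. It also covers all measure-hyperfinite graphs, and it gives end-faithful spanning trees in graphs with any number of ends.

## 1. Introduction

Throughout, $G$ is a locally finite Borel graph on a Polish space $X$, and $\mu$ is an arbitrary Borel probability measure on $X$. A set is *invariant* if it is a union of components of $G$. A *spanning tree on* an invariant set $Y$ is an acyclic subgraph of $G[Y]$ with the same components as $G[Y]$. A graph is *one-ended* if deleting finitely many vertices from any component always leaves exactly one infinite piece. The graph *induced* by a group action is its Schreier graph for a finite generating set.

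**Theorem 1** (Bowen–Poulin–Zomback [BPZ, Theorem 1.1]). *If $G$ is one-ended, then it has a Borel one-ended spanning tree*

- *(i) on an invariant comeagre Borel set;*
- *(ii) on an invariant $\mu$-conull Borel set, if $G$ is induced by a free Borel action of an amenable group;*
- *(iii) on all of $X$, if $G$ is induced by a free Borel action of a group of polynomial growth.*

### Previous results and proofs

Without definability requirements, such trees exist by a theorem of Halin [Ha]. For measure-preserving hyperfinite graphs they were constructed by Timár [Ti2] and by Conley, Gaboriau, Marks and Tucker-Drob [CGMT].

The proof in [BPZ] first builds a *connected toast*, a nested family of finite sets with a connectivity property. In (i) this is done by refining a toast supplied by an earlier theorem. In (ii), the theorem of [CGMT] yields Følner sets with connected collars, which are assembled by an exhaustion argument and Radon–Nikodym estimates. In (iii), a multiscale construction from [CJMST] is combined with van Kampen diagrams and a hole-filling argument.

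Bowen, Girão, Jardón-Sánchez and Terlov [BGJT] extended (ii) to all one-ended measure-hyperfinite graphs. They fix an auxiliary spanning tree and distinguish three cases, according to how the edge measure is distributed relative to the tree and its "core". Using tree packing in one of the cases, they obtain one-ended subgraphs of small measure. They then reattach the discarded vertices by repeatedly editing Voronoi cells.

### What is new

Our simplification is to aim for *bridges*. A bridge survives every deletion that preserves components. So once two vertices are joined by a path of bridges, no later step can spoil this. This one condition gives connectedness, acyclicity and one-endedness of the limit (Lemma 4). The finite sets used at different steps need not be nested, and no vertex has to be reattached.

The argument needs no hypothesis on ends. A spanning tree $T$ is *finitely separating* if, for each edge $e$ of $T$, only finitely many edges of $G$ join the two sides of $e$ in $T$. A *packing* is a Borel family of pairwise disjoint finite subsets of $X$. It *$r$-pads* a point $x$ if one of its members contains the $G$-ball $B_r(x)$. Consider the following conditions.

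- **(M)** For all $r$ and $\varepsilon>0$, some packing $r$-pads every point outside a set of $\mu$-measure less than $\varepsilon$.
- **(D)** There is $d$ such that for every $r$ there are $d$ packings, with members of bounded size, such that every point is $r$-padded by one of them. The size bound may depend on $r$.
- **(R)** There is $k$ such that every cycle of $G$, viewed as a set of edges, is a sum modulo 2 of cycles of length at most $k$.

**Theorem 2.** *Every locally finite Borel graph $G$ has a Borel finitely separating spanning tree*

- *(a) on an invariant comeagre Borel set;*
- *(b) on an invariant $\mu$-conull Borel set, if (M) holds;*
- *(c) on all of $X$, if (D) and (R) hold.*

Section 6 deduces Theorem 1 and the existence theorem of [BGJT]. To my knowledge, Theorem 2 is new for graphs with arbitrarily many ends. We do not construct connected toasts, which [BPZ] also use in their applications but which are not part of Theorem 1.

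### Tools and credit

We use the Lusin–Novikov theorem [Ke, 18.10] without comment, to make Borel choices among countably many possibilities and to quantify over a component. Apart from Følner's condition, the only other inputs are these.

1. **Colouring** [KST, §4]. A locally finite Borel graph has a Borel maximal independent set and a Borel proper colouring with countably many colours. If all degrees are less than $d$, then $d$ colours suffice.
2. **Kuratowski–Ulam** [Ke, 8.41]. If all horizontal sections of a Borel subset of a product of two Polish spaces are comeagre, then comeagrely many vertical sections are comeagre.
3. **Tree packing** (Nash-Williams, Tutte; see [Di, Corollary 2.4.2]). A finite 6-edge-connected multigraph has three edge-disjoint spanning trees.
4. **Gromov's theorem** [Gr]. A finitely generated group of polynomial growth is virtually nilpotent, and hence finitely presented. The proof of (iii) in [BPZ] also uses this finite presentability.

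Several ideas are borrowed. Deleting edges inside finite sets, and removing a fixed fraction of the edge measure by tree packing, both appear in [BGJT]. The edge-doubling step in Lemma 6 is the standard proof of a lemma of Jaeger [Ja] and Kilpatrick. The use of Kuratowski–Ulam follows the proof of generic hyperfiniteness in [KM]. Replacing van Kampen diagrams by sums of cycles is an idea of Timár [Ti1]. Running $d$ constructions in parallel comes from [CJMST]. Section 6 uses Broder's min-hashing [Br] and a net argument as in [JKL].

## 2. Pruning

We write $H,J$ for Borel subgraphs of $G$ with vertex set $X$, and identify them with their edge sets. Balls and neighbourhoods are always taken in $G$. Let $Z(H)$ be the set of edges lying on a cycle of $H$. The other edges of $H$ are its *bridges*. A *spanning forest* of a finite graph consists of a spanning tree of each component.

A *pruning* of $H$ along a packing $\mathcal C$ is a Borel subgraph $H'\subseteq H$ such that

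- every deleted edge lies inside a member of $\mathcal C$, and
- $H'[C]$ has the same components as $H[C]$, for every $C\in\mathcal C$.

A *reduction* of $H$ is the result of finitely many successive prunings. We say that $H$ *settles* a set $W$ if any two points of $W$ are joined by a path of bridges of $H$.

**Lemma 3.** *Let $H'$ be a reduction of $H$. Then $H'$ has the same components as $H$, and every bridge of $H$ is a bridge of $H'$. If only finitely many edges of $H'$ leave a set $A\subseteq X$, then only finitely many edges of $H$ leave $A$.*

*Proof.* It suffices to treat one pruning. The endpoints of a deleted edge remain connected, so components are preserved and no bridge is deleted. If a deleted edge inside $C$ leaves $A$, then some edge of $H'[C]$ leaves $A$. The sets $C$ are disjoint, so this happens for only finitely many $C$. Each of them contains finitely many edges. ∎

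**Lemma 4.** *Let $G=H_0\supseteq H_1\supseteq\cdots$, where each graph is a reduction of the previous one. Put*
$$Y=\{x:\text{ for every } n, \text{ some } H_m \text{ settles } B_n(x)\}.$$
*Then $Y$ is an invariant Borel set, and $T=\bigcap_m H_m[Y]$ is a Borel finitely separating spanning tree on $Y$.*

*Proof.* Both $Y$ and $T$ are Borel. A point lies in $Y$ exactly when every finite subset of its component is settled by some $H_m$, so $Y$ is invariant. Bridges are never deleted, so $T$ connects each component of $G[Y]$.

Let $e$ be an edge of $T$. Its endpoints are joined by a path of bridges of some $H_m$. This path is $e$ itself, since otherwise it would form a cycle with $e$. So every edge $e$ of $T$ is a bridge of some $H_m$, and $T$ is acyclic. The two sides of $e$ in $T$ are then its two sides in $H_m$, and $e$ is the only edge of $H_m$ joining them. By Lemma 3, only finitely many edges of $G$ join them. ∎

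It remains to make $Y$ comeagre or conull, or to cover $X$ by finitely many such sets. In the first two cases we use the following observation.

**Lemma 5.** *Let $\tau$ be a subtree of $H$. If no edge of $Z(H)\setminus\tau$ has an endpoint in $\tau$, then $H$ settles the vertex set of $\tau$.*

*Proof.* A cycle through an edge of $\tau$ cannot be contained in $\tau$. It would therefore contain an edge outside $\tau$ with an endpoint in $\tau$. Hence all edges of $\tau$ are bridges. ∎

## 3. Category: proof of Theorem 2(a)

A *move* is a pair $(r,A)$, where $A$ is a Borel set of edges of $G$ whose $r$-neighbourhoods are pairwise disjoint. To apply it to $H$, delete every edge of $A$ that lies on a cycle of $H$ of length at most $r$. This is a pruning along those neighbourhoods.

By the colouring theorem, for each $r$ the edges of $G$ are covered by countably many such sets $A$. Enumerate the resulting moves, for all $r$, by $\mathbb N$. For $\alpha\in\mathbb N^{\mathbb N}$, apply the moves $\alpha(0),\alpha(1),\dots$ in turn to $G$. This gives a sequence $(H^\alpha_m)_m$ and a set $Y^\alpha$ as in Lemma 4.

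Fix $x$ and $n$. The set of $\alpha$ for which some $H_m^\alpha$ settles $B_n(x)$ is open. To see that it is dense, let $H$ be the result of any finite sequence of moves. Choose a finite subtree $\tau$ of $H$ containing $B_n(x)$. Suppose that an edge $e\notin\tau$ with an endpoint in $\tau$ lies on a cycle. Apply a move $(r,A)$ with $e\in A$, where $r$ exceeds both the length of this cycle and the size of $\tau$. It deletes $e$. It deletes no edge of $\tau$, because $\tau$ lies in the $r$-neighbourhood of $e$. Only finitely many edges meet $\tau$, so after finitely many such moves Lemma 5 shows that $B_n(x)$ is settled.

Thus $\{\alpha:x\in Y^\alpha\}$ is comeagre for every $x$. The set $\{(\alpha,x):x\in Y^\alpha\}$ is Borel, since $H^\alpha_m$ depends only on the first $m$ terms of $\alpha$. By Kuratowski–Ulam, $Y^\alpha$ is comeagre for some $\alpha$. Apply Lemma 4. ∎

## 4. Measure: proof of Theorem 2(b)

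Say that a finite set $C$ *sees* an edge $e\in Z(H)$ if

- $e$ lies on a cycle of $H[C]$, and
- for every edge $f$, if some cycle of $H$ contains $e$ but not $f$, then so does some cycle of $H[C]$.

Every sufficiently large finite set sees $e$. Indeed, fix a cycle $z$ through $e$. For each $f\in z$, fix a cycle through $e$ that avoids $f$, if there is one. It suffices that $C$ contain these finitely many cycles.

**Lemma 6.** *Let $\mathcal C$ be a packing. Let $M\subseteq Z(H)$ be a Borel set of edges, each seen by a member of $\mathcal C$. Then $H$ has prunings $H_1,H_2,H_3$, which delete only edges of $M$, such that*
$$M\cap Z(H_1)\cap Z(H_2)\cap Z(H_3)=\varnothing.$$

*Proof.* Let $C\in\mathcal C$, and let $Q$ be a component of $H[C]$. Choose a maximal set $S\subseteq M\cap E(Q)$ such that deleting at most two edges of $S$ never disconnects $Q$.

Contract all edges of $Q$ outside $S$. The resulting multigraph is 3-edge-connected or has a single vertex. It has three spanning trees with no edge common to all three: double every edge and apply tree packing, or take empty trees if there is a single vertex. Let $S_i$ be the set of edges of $S$ outside the $i$th tree. Then each $Q-S_i$ is connected, and $S=S_1\cup S_2\cup S_3$. Define $H_i$ by deleting $S_i$ in every $Q$.

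Let $e\in M\cap E(Q)$. If $e\in S$, then $e$ is missing from some $H_i$. Otherwise, since $e$ is not a bridge of $Q$, maximality gives $f\in S$ such that $Q-\{e,f\}$ is disconnected. As $Q-f$ is connected, every cycle of $Q$ through $e$ contains $f$. Since $C$ sees $e$, every cycle of $H$ through $e$ contains $f$. So $e\notin Z(H_i)$ for any $i$ with $f\in S_i$. ∎

**Lemma 7.** *Assume (M). For every reduction $H$ of $G$, every $n$ and every $\varepsilon>0$, some reduction of $H$ settles $B_n(x)$ for all $x$ outside a set of measure less than $\varepsilon$.*

*Proof.* Condition (M) remains true when the radius is a Borel function $r:X\to\mathbb N$, since such a function is bounded outside a set of small measure.

For each $x$, the ball $B_n(x)$ lies in one component of $H[B_r(x)]$ when $r$ is large. So there is a packing $\mathcal C$ such that, for all $x$ outside a set of measure less than $\varepsilon/2$, the ball $B_n(x)$ lies in one component of some $H[C]$ with $C\in\mathcal C$. Choose a spanning forest of each $H[C]$, and let $F$ be their union.

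Let $\tau_x$ be the component of $x$ in $(X,F)$. Let $D_x$ be the finite set of edges of $H\setminus F$ with an endpoint in $\tau_x$. Define a finite measure on the edges of $H$ by
$$\nu(A)=\int\frac{|A\cap D_x|}{1+|D_x|}\,d\mu(x).$$

*Claim. Every reduction $J$ of $H$ containing $F$ has a pruning $J'\supseteq F$ with $\nu(Z(J'))\le\frac56\nu(Z(J))$.*

We may assume that $\delta=\nu(Z(J))$ is positive. For each $x$, a large ball about $x$ sees, in the graph $J$, every edge of $D_x\cap Z(J)$. By (M), there is a packing that has a member containing this ball, for all $x$ outside a set of measure less than $\delta/2$. Let $M$ be the set of edges of $Z(J)\setminus F$ seen by members of this packing. For every nonexceptional $x$ we have $D_x\cap Z(J)\subseteq M$. Hence $\nu(Z(J)\setminus M)<\delta/2$, and $\nu(M)\ge\delta/2$.

Lemma 6 gives three prunings $J_i\supseteq F$ such that the sets $M\setminus Z(J_i)$ cover $M$. One of these sets has measure at least $\delta/6$. Since $Z(J_i)\subseteq Z(J)$, the claim follows.

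Iterating the claim gives reductions $H=J^0\supseteq J^1\supseteq\cdots\supseteq F$ with $\nu\big(\bigcap_m Z(J^m)\big)=0$. For almost every $x$, the finite set $D_x$ misses this decreasing intersection, and therefore misses $Z(J^m)$ for all large $m$. Choose $m$ such that $D_x\cap Z(J^m)=\varnothing$ for all $x$ outside a set of measure less than $\varepsilon/2$. For these $x$, Lemma 5 shows that $J^m$ settles the vertex set of $\tau_x$. This set contains $B_n(x)$ for all $x$ outside another set of measure less than $\varepsilon/2$. ∎

Now start from $H_0=G$. Let $H_{n+1}$ be a reduction of $H_n$ that settles $B_n(x)$ for all $x$ outside a set of measure less than $2^{-n}$. By the Borel–Cantelli lemma, the invariant set $Y$ of Lemma 4 is conull. This proves (b). ∎

## 5. Everywhere: proof of Theorem 2(c)

Say that $H$ has *stretch at most $\ell$* if the endpoints of every edge of $G$ are joined by an $H$-path of length at most $\ell$. Pruning along sets of size at most $s$ multiplies the stretch by at most $s$.

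In this section, finite sets of edges are added modulo 2. Recall that a finite edge set in which all degrees are even is an edge-disjoint union of cycles.

**Lemma 8.** *Assume (R), with constant $k$. Let $H$ have stretch at most $\ell$, and let $\mathcal C$ be a packing. Some pruning $H'$ of $H$ along $\mathcal C$ settles $B_n(x)$ whenever $x$ is $(n+k)\ell$-padded by $\mathcal C$.*

*Proof.* Call a cycle of $H$ *short* if it has length at most $k\ell$. Every cycle of $H$ is a sum of short ones. To see this, write it as a sum of cycles of $G$ of length at most $k$. Replace each edge of $G\setminus H$ by a fixed $H$-path of length at most $\ell$ with the same endpoints. The sum is unchanged, and each summand becomes a set of at most $k\ell$ edges of $H$ with all degrees even.

For $C\in\mathcal C$, put $K=\{y:B_{k\ell}(y)\subseteq C\}$. Choose spanning forests of $H[K]$ and of $H[C\setminus K]$, and extend their union to a spanning forest $F$ of $H[C]$. Delete all other edges of $H[C]$. Doing this for every $C$ defines $H'$.

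Fix $C$, with its $K$ and $F$. We claim that no cycle of $H'$ meets $K$. Let $\pi$ be the linear map on finite subsets of $H$ that replaces each edge of $H[C]$ by the $F$-path with the same endpoints, and fixes all other edges. Let $z$ be a short cycle.

- If $z$ meets $K$, then $z$ lies in $C$. So $\pi(z)$ is a subset of the forest $F$ with all degrees even, and is empty.
- If $z$ avoids $K$, then so does $\pi(z)$, because $F$ contains a spanning forest of $H[C\setminus K]$.

By linearity, $\pi(z)$ avoids $K$ for every cycle $z$ of $H$. But $\pi$ fixes every cycle of $H'$, which proves the claim.

All edges of $F[K]$ are therefore bridges of $H'$, so $H'$ settles each component of $H[K]$. Finally, suppose that $B_{(n+k)\ell}(x)\subseteq C$. Then $B_{n\ell}(x)\subseteq K$. Each point of $B_n(x)$ is joined to $x$ by an $H$-path of length at most $n\ell$, and this path lies in $K$. So $H'$ settles $B_n(x)$. ∎

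Now assume (D) and (R). We build $d$ sequences $(H^j_n)_n$ of graphs of finite stretch, for $1\le j\le d$, starting from $H^j_0=G$. At stage $n$, let $\ell$ bound the stretch of all the $H_n^j$. Take packings $\mathcal C^1,\dots,\mathcal C^d$ from (D) with $r=(n+k)\ell$. Obtain $H^j_{n+1}$ by applying Lemma 8 to $H^j_n$ and $\mathcal C^j$. Its stretch is finite, because the members of $\mathcal C^j$ have bounded size.

Let $Y^j$ and $T^j$ be given by Lemma 4 for the $j$th sequence. For all $x$ and $n$, some $H^j_{n+1}$ settles $B_n(x)$. For fixed $x$, one value of $j$ works for infinitely many $n$, and then $x\in Y^j$. So the invariant Borel sets $Y^1,\dots,Y^d$ cover $X$. Use the tree $T^j$ on $Y^j\setminus\bigcup_{i<j}Y^i$. ∎

## 6. Proof of Theorem 1

**A finitely separating spanning tree of a one-ended graph is one-ended.** Work in one component. The tree is infinite and locally finite. If it were not one-ended, some edge of it would have two infinite sides. Delete the endpoints of the finitely many edges of $G$ that join these sides. What remains has finitely many components, each contained in one side. At least two of them are infinite, a contradiction.

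Thus (i) follows from Theorem 2(a). For (ii) and (iii), let $G$ be induced by a free Borel action of $\Gamma$. Let $\Gamma_r$ be the ball of radius $r$ in the word metric, so that $B_r(x)=\Gamma_r x$. We check the hypotheses of Theorem 2(b) and (c).

**Amenability implies (M).** By Følner's condition, there is a finite nonempty $A\subseteq\Gamma$ such that
$$A^-=\bigcap_{g\in\Gamma_r}Ag\qquad\text{and}\qquad A^+=\bigcup_{g\in\Gamma_r}Ag$$
satisfy $|A^-|>(1-\varepsilon)|A^+|$. By the colouring theorem, $X$ has a finite Borel colouring that is injective on every set $A^+x$.

Order the colours uniformly at random, and let $f(x)$ be the point of $Ax$ with the least colour. The fibres of $f$ are finite, so they form a packing. If the point of $A^+x$ with the least colour lies in $A^-x$, then it equals $f(gx)$ for every $g\in\Gamma_r$, and $x$ is $r$-padded. By freeness, for each $x$ this has probability $|A^-|/|A^+|>1-\varepsilon$. Integrating over $x$, we find an order whose packing $r$-pads a set of measure greater than $1-\varepsilon$. This proves (ii).

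**Polynomial growth implies (D).** Suppose that $|\Gamma_r|\le cr^p$ for $r\ge1$, and fix an integer $d>7^p$. There are arbitrarily large $r$ with $|\Gamma_{7r}|\le d|\Gamma_r|$. Otherwise, for some $r_0\geq 1$, we would have $d^i\le|\Gamma_{7^ir_0}|\le c\,r_0^p7^{pi}$ for all $i$. It suffices to verify (D) for these $r$.

Let $N$ be a Borel maximal set of points with pairwise distances greater than $2r$. Every ball $B_r(x)$ lies in $B_{3r}(y)$ for some $y\in N$. The points of $N$ within distance $6r$ of a given $y\in N$ have disjoint $r$-balls inside $B_{7r}(y)$. So there are at most $d$ of them, including $y$. Hence $N$ has a Borel $d$-colouring in which distinct points of the same colour are more than $6r$ apart. For each colour, the $3r$-balls about the points of that colour form a packing. These $d$ packings witness (D).

**Polynomial growth implies (R).** By Gromov's theorem, $\Gamma$ has a finite presentation on the given generators. Let $k$ bound the lengths of the relators. By freeness, the word read along a cycle of $G$ is trivial in $\Gamma$, so in the free group it is a product of conjugates of relators and their inverses. Backtracking and the conjugating paths cancel modulo 2. The cycle is therefore a sum of closed walks of length at most $k$, and hence of cycles of length at most $k$. This proves (iii). ∎

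### Two further consequences

**Hyperfinite graphs.** Suppose that, on an invariant conull set, $G$ is an increasing union of Borel graphs $G_m$ with finite components. Every ball in that set lies in a component of $G_m$ for all large $m$, so (M) holds. If $G$ is one-ended, it therefore has a Borel one-ended spanning tree almost everywhere. This is the existence theorem of [BGJT], which answered [BPZ, Question 1].

**Arbitrarily many ends.** The trees in Theorem 2 are *end-faithful*: in each component, the natural map from ends of $T$ to ends of $G$ is a bijection. This map is onto for every spanning tree of a locally finite graph, by Kőnig's lemma. It is injective here because two ends of $T$ lie on opposite sides of some edge of $T$, and only finitely many edges of $G$ join those sides.
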